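\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{One back-and-forth gives $Aut(M)$\\ a large dense free subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Melles and Shelah that the
automorphism group of a saturated model of cardinality $\lambda>|T|$
contains a $<\lambda$ dense free subgroup of rank $2^{\lambda}$. One
construction, carried out inside the model, serves for every $T$ and
every such $\lambda$. Forking is not used.
\end{abstract}

\section{Introduction}

A group of automorphisms of a model $M$ is dense in $Aut(M)$ when each
automorphism agrees with some member of the group on any given finite
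set. De Bruijn [dB] found free subgroups of rank $2^{\lambda}$ in
$Sym(\lambda)$. Hodges conjectured that $Aut(M)$ has a dense free subgroup
of that rank whenever $M$ is a saturated model of $T$ of cardinality
$\lambda>|T|$. Melles and Shelah [MS] proved this, with denseness in the
strong sense of Definition \ref{dense} below.

Their proof starts from Shelah's determination of the cardinals in which
$T$ has a saturated model [Sh~c, VIII 4.7], and then needs two different
constructions. If $\lambda=\lambda^{<\lambda}$, they grow a tree of
automorphisms along a chain of models. Otherwise they use forking in
$\mathfrak{C}^{eq}$ to make de Bruijn's group act on an independent set of
size $\lambda$ over which $M$ stays saturated.

Here the $2^{\lambda}$ generators are built by ordinary back-and-forth,
interrupted by attempts to make a word move a point. Each attempt guesses
a sequence of types $q_0,\ldots,q_n$ over $M$, realizes them over a small
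set by elements $a_0,\ldots,a_n$, and asks the $t$-th letter of the word
to send $a_{t-1}$ to $a_t$. A request that cannot be met is ignored. Once
the generators are finished, we read off from them which guess was right,
and check that one of the attempts with that guess succeeded. To make all
the guesses in $\lambda$ steps we need an $Aut(M)$-invariant set $Q$ of at
most $\lambda$ unrealized types. Section 2 supplies $Q$, and Section 3
contains the construction.

Several ingredients are borrowed. Prescribing a small part of each
generator and witnessing freeness on generic elements is the plan of
[MS, \S4]. Following a reduced word through new elements occurs in
[MS, \S2], and is familiar for countable structures; compare [D] and
[ET]. Separating $2^{\lambda}$ indices by their traces on finite sets is
Hausdorff's device [H]. Lemma \ref{unstable} is an easy special case of
[Sh~c, VIII 4.7], and we prove it directly.

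Recall that $T$ is stable if no formula has the order property. The one
result of stability theory that we quote is the definability of types.

\begin{theorem}\label{definable}
Let $M$ be a model of a stable theory and let $B\sub M$. For every formula
$\varphi(\bar x)$ over $M$ there is a formula $\varphi^B(\bar x)$ over $B$
such that $\varphi$ and $\varphi^B$ hold of the same tuples from $B$.
\end{theorem}
\begin{proof}
See [Sh~c, II 2.2] or [TZ, Theorem 8.3.1].
\end{proof}

From now on $T$ is a complete theory and $M$ is a saturated model of $T$
of uncountable cardinality $\lambda$. As usual $|T|$ is the number of
formulas, so it is infinite. \emph{Small} means of cardinality less than
$\lambda$, and elementary maps are partial maps from $M$ to $M$.

\begin{defi}\label{dense}
A subgroup of $Aut(M)$ is $<\lambda$ dense if it contains an extension of
each small elementary map.
\end{defi}

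Enumerate $M$ as $\{m_i\mid i<\lambda\}$ and let $M_i$ be the set
$\{m_j\mid j<i\}$. A type $q\in S_1(M)$ is \emph{finitely satisfiable in}
$B$ if each of its formulas has a solution in $B$. In that case, if two
formulas over $M$ have the same solutions in $B$, then $q$ contains both
or neither.

\section{$|Q|\leq\lambda$}

\begin{lemma}\label{unstable}
If $T$ is unstable, then $\lambda$ is regular and
$\lambda^{\aleph_0}=\lambda$.
\end{lemma}
\begin{proof}
Let $\varphi(\bar x,\bar y)$ have the order property. Call a small set
$\pi(\bar x)$ of formulas over $M$ \emph{wide} if $M$ contains a sequence
$\langle \bar a_k\bar b_k\mid k<\omega\rangle$ such that every $\bar a_k$
realizes $\pi$, and $\varphi(\bar a_k,\bar b_l)$ holds iff $k<l$. By
compactness and saturation, the empty set is wide, and a small set is wide
as soon as its finite subsets are.

Let $\pi$ be wide and let $B\sub M$ be small. By Ramsey's theorem,
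compactness and saturation, the sequence can be taken to be indexed by
the rationals and indiscernible over $B$. Then the two sets
$$\pi\cup\{\neg\varphi(\bar x,\bar b_l),\ \varphi(\bar x,\bar b_{l+1})\}
\qquad (l=0,1)$$
are wide, as the indices between $l$ and $l+1$ show. They contradict each
other, and by indiscernibility neither is realized in $B$.

Now let $\kappa<\lambda$ be an infinite cardinal and let
$\langle B_{\xi}\mid \xi<\kappa\rangle$ be any increasing chain of small
subsets of $M$. Starting from $\emptyset$, split $\kappa$ times in this
way, using $B_{\xi}$ at level $\xi$ and taking unions at limits. We get
$2^{\kappa}$ pairwise contradictory wide sets. All are realized in $M$,
and none in $\bigcup_{\xi}B_{\xi}$. So $2^{\kappa}\leq\lambda$ and
$\bigcup_{\xi}B_{\xi}\neq M$. The second conclusion shows that $\lambda$
is regular, and then the first gives
$\lambda^{\aleph_0}=\sum_{i<\lambda}|i|^{\aleph_0}=\lambda$.
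\end{proof}

\begin{lemma}\label{types}
There is a nonempty $Aut(M)$-invariant set $Q\sub S_1(M)$ such that
\begin{enumerate}
\item no member of $Q$ is realized in $M$;
\item each member of $Q$ is finitely satisfiable in some $M_i$,
$i<\lambda$;
\item $|Q|\leq\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter $U$ on $\omega$. Let $Q$ consist of the
types
$$\big\{\varphi(x)\mbox{ over }M\ \big|\
\{k\mid M\models\varphi(b_k)\}\in U\big\},$$
where $\langle b_k\mid k<\omega\rangle$ ranges over the sequences of
distinct elements of $M$. This set is invariant and satisfies 1.

Item 2 is clear for regular $\lambda$, since the $b_k$ lie in some $M_i$.
Suppose that $\lambda$ is singular and that 2 fails for $q$. For each $i$
in a small cofinal subset of $\lambda$, choose a formula of $q$ with no
solution in $M_i$. These formulas form a small subset of $q$ which is not
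realized in $M$, contrary to saturation.

If $T$ is unstable, then $|Q|\leq\lambda^{\aleph_0}=\lambda$ by Lemma
\ref{unstable}. If $T$ is stable and $q$ is finitely satisfiable in $M_i$,
then $\varphi\in q$ iff $\varphi^{M_i}\in q$. So $q$ is determined by $i$
together with any one element of $M$ realizing $q\rest M_i$, and again
$|Q|\leq\lambda$.
\end{proof}

\section{Freeness and $<\lambda$ denseness}

\begin{theorem}\label{main}
Let $M$ be a saturated model of $T$ of cardinality $\lambda$, where
$\lambda>|T|$ or $\lambda$ is regular and uncountable. Then
\begin{enumerate}
\item any small elementary maps $p_X$ $(X\sub\lambda)$ extend to
automorphisms $g_X$ $(X\sub\lambda)$ which freely generate a free group;
\item $Aut(M)$ contains a $<\lambda$ dense free subgroup of rank
$2^{\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
There are at most $2^{\lambda}$ small elementary maps, so 2 follows from 1
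by letting the $p_X$ list them all. We prove 1, with $Q$ as in Lemma
\ref{types}.

\medskip\noindent\emph{The construction.}
A \emph{task} consists of an integer $n\geq1$, a finite set
$e\sub\lambda$, and
$$q_0,\ldots,q_n\in Q,\qquad Y_1,\ldots,Y_n\sub e,\qquad
\epsilon_1,\ldots,\epsilon_n\in\{1,-1\}.$$
There are $\lambda$ tasks. Number them by the ordinals $j<\lambda$.

We gradually enlarge a set $A\sub M$, initially empty, and elementary maps
$f_X$, initially $p_X$, taking unions at all limits. To \emph{perform} a
task is to do the following for $t=0,\ldots,n$ in turn.
\begin{enumerate}
\item[(a)] Choose $a_t\in M$ realizing $q_t\rest A$, and add $a_t$ to $A$.
\item[(b)] If $t>0$, then for each $X$ with $X\cap e=Y_t$, add the pair
$(a_{t-1},a_t)$ to $f_X^{\epsilon_t}$, provided the result is an
elementary map. If it is not, leave $f_X$ unchanged.
\end{enumerate}
(Adding a pair to $f_X^{-1}$ means adding the reversed pair to $f_X$.)

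There are $\lambda$ rounds. In round $i$ we first perform all the tasks
$j<i$, in order. Then we add $m_i$ to $A$, and extend each $f_X$ by at
most two pairs to an elementary map having $m_i$ in its domain and range.
Up to the end of round $i$, the set $A$ and each $f_X$ gain at most
$|i|+\aleph_0$ members. So they stay small, and saturation permits all
these choices. After $\lambda$ rounds, $f_X$ has become an automorphism
$g_X\supseteq p_X$.

\medskip\noindent\emph{The task of a word.}
Consider a reduced word $u_n\cdots u_1$, where $n\geq1$,
$u_t=g_{X_t}^{\epsilon_t}$, and $\epsilon_{t-1}=\epsilon_t$ whenever
$X_{t-1}=X_t$. We must show that it moves a point. Choose a finite
$e\sub\lambda$ such that $X_s\cap e=X_t\cap e$ only if $X_s=X_t$. Choose
any $q_0\in Q$, and put
$$Y_t=X_t\cap e,\qquad q_t=u_t(q_{t-1})\qquad(1\leq t\leq n).$$
As $Q$ is invariant, these data form a task, say task $j$.

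Let $A_i$ be the value of $A$ at the start of round $i$, and let $D_i$ be
the union of the domains and ranges of $f_{X_1},\ldots,f_{X_n}$ at that
moment. Both sequences are increasing and continuous, $M_i\sub A_i$, and
$|D_i|\leq|D_0|+|i|+\aleph_0$. Given a round $i>j$, let $a_0,\ldots,a_n$
be the elements chosen for task $j$ in that round, and let
$P_t\supseteq A_i$ be the value of $A$ just before $a_t$ is chosen. Thus
$a_t$ realizes $q_t\rest P_t$. We claim that for some $i>j$,
\begin{equation}\tag{$*$}
a_t\mbox{ realizes }q_t\rest(P_t\cup D_i)\qquad(0\leq t\leq n).
\end{equation}

If $\lambda$ is regular, closing off in $\omega$ steps gives $i>j$ with
$D_i\sub M_i$. Then $D_i\sub P_t$, and $(*)$ holds.

If $\lambda$ is singular, then $|T|<\lambda$, and $T$ is stable by Lemma
\ref{unstable}. Take a regular cardinal $\mu<\lambda$ greater than $j$,
$|T|$ and $|D_0|$, and so large that $q_0,\ldots,q_n$ are finitely
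satisfiable in $B=A_{\mu}$. For $i<\mu$ there are fewer than $\mu$
formulas over $D_i$. Hence closing off in $\omega$ steps gives $i$ with
$j<i<\mu$ such that $\varphi^B$ is over $A_i$ whenever $\varphi$ is over
$D_i$. Note that $P_t\cup\{a_t\}\sub B$. So for $\varphi(x,\bar y)$ over
$D_i$ and $\bar c$ from $P_t$,
\begin{align*}
\varphi(x,\bar c)\in q_t
&\iff \varphi^B(x,\bar c)\in q_t
  &&\mbox{($q_t$ is finitely satisfiable in $B$)}\\
&\iff M\models\varphi^B(a_t,\bar c)
  &&\mbox{($a_t$ realizes $q_t\rest P_t$)}\\
&\iff M\models\varphi(a_t,\bar c)
  &&\mbox{($a_t$ and $\bar c$ lie in $B$).}
\end{align*}
This proves the claim.

\medskip\noindent\emph{The word moves $a_0$.}
Fix a round $i$ satisfying $(*)$, and let $1\leq t\leq n$. Let $h$ be the
value of $f_{X_t}^{\epsilon_t}$ just before step (b) tries to add
$(a_{t-1},a_t)$ to it. Then
$$\mathrm{dom}\,h\sub P_{t-1}\cup D_i,\qquad
\mathrm{ran}\,h\sub P_t\cup D_i.$$
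Indeed, pairs added in this round before $a_{t-1}$ was chosen have both
coordinates in $P_{t-1}$. A further pair can have been added only if
$t\geq2$ and $X_t\cap e=Y_{t-1}$. In that case $X_t=X_{t-1}$, so
$\epsilon_t=\epsilon_{t-1}$, and the pair added to $h$ was
$(a_{t-2},a_{t-1})\in P_{t-1}\times P_t$.

By $(*)$, therefore, $a_{t-1}$ realizes $q_{t-1}\rest\mathrm{dom}\,h$ and
$a_t$ realizes $q_t\rest\mathrm{ran}\,h$. But $h\sub u_t$ and
$u_t(q_{t-1})=q_t$, so $h$ carries the first of these types to the second.
Hence $h\cup\{(a_{t-1},a_t)\}$ is elementary. So the pair was added, and
$u_t(a_{t-1})=a_t$.

It follows that $u_n\cdots u_1(a_0)=a_n$. Finally, $a_0\in P_n$ and $q_n$
is not realized in $M$, so $q_n\rest P_n$ contains the formula
$x\neq a_0$. Thus $a_n\neq a_0$.
\end{proof}

\bigskip
\begin{center}
REFERENCES
\end{center}

\begin{enumerate}

\item {[dB]} N. G. de Bruijn, {\em Embedding theorems for infinite
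groups}, Indag. Math. 19 (1957), 560--569.

\item {[D]} J. D. Dixon, {\em Most finitely generated permutation groups
are free}, Bull. London Math. Soc. 22 (1990), 222--226.

\item {[ET]} D. M. Evans and T. Tsankov, {\em Free actions of free groups
on countable structures and property (T)}, Fund. Math. 232 (2016), 49--63;
arXiv:1312.5140.

\item {[H]} F. Hausdorff, {\em \"Uber zwei S\"atze von G. Fichtenholz und
L. Kantorovitch}, Studia Math. 6 (1936), 18--19.

\item {[MS]} G. Melles and S. Shelah, {\em $Aut(M)$ has a large dense free
subgroup for saturated $M$}, Bull. London Math. Soc. 26 (1994), 339--344;
arXiv:math/9304201. Section numbers refer to the arXiv version.

\item {[Sh~c]} S. Shelah, {\em Classification Theory and the Number of
Non-isomorphic Models}, second edition, Studies in Logic and the
Foundations of Mathematics 92, North-Holland, 1990.

\item {[TZ]} K. Tent and M. Ziegler, {\em A Course in Model Theory},
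Lecture Notes in Logic 40, Cambridge University Press, 2012.

\end{enumerate}

\end{document}
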